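# Uniform variance bounds and exact asymptotics for the stationary log-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppäläinen proved that, for fixed parameters, the free energy of the stationary log-gamma polymer has variance of order $N^{2/3}$ in the characteristic direction. We determine this variance up to absolute constants for every rectangle and every choice of row and column parameters. We then find its exact asymptotics. When no single row or column dominates, the centred free energy has asymptotically the same law and variance as the stationary KPZ equation at an explicit space-time point. For homogeneous parameters this holds as soon as both sides of the rectangle tend to infinity, uniformly in the temperature, the boundary parameter and the aspect ratio.

## 1. Introduction

### 1.1 The model

Let $m,n\ge0$ with $m+n\ge1$, and let $a_1,\dots,a_m,b_1,\dots,b_n>0$. Take independent weights
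$$Y_{i,0}^{-1}\sim \mathrm{Ga}(a_i),\qquad Y_{0,j}^{-1}\sim \mathrm{Ga}(b_j),\qquad Y_{i,j}^{-1}\sim \mathrm{Ga}(a_i+b_j),\qquad Y_{0,0}=1,$$
where $\mathrm{Ga}(c)$ is the gamma law with shape $c$ and rate $1$. Let $Z_{i,j}$ be the sum, over up-right paths from $(0,0)$ to $(i,j)$, of the product of the weights on the path. Put $Z=Z_{m,n}$ and $H=\log Z$. We call such a choice of parameters a *system*. Seppäläinen's model [S] is the *homogeneous* case $a_i=\theta$, $b_j=\mu-\theta$.

Write $\overline X=X-\mathbb EX$, $\psi=\Gamma'/\Gamma$ and $\psi_k=\psi^{(k)}$. Define
$$D=\sum_i\psi_1(a_i)-\sum_j\psi_1(b_j),\qquad S=\sum_i|\psi_2(a_i)|+\sum_j|\psi_2(b_j)|.$$
Let $r$ be the smallest of the $a_i$ and $b_j$, and set
$$w=S^{1/2}+S^{2/3},\qquad \kappa=\min(S^{1/2},S^{1/3}),\qquad \varepsilon=\frac1{r\kappa}.$$
Since $|\psi_2(c)|=2\sum_{k\ge0}(c+k)^{-3}\ge\max(c^{-2},c^{-3})$, we always have $\varepsilon\le1$. In the homogeneous case,
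$$\varepsilon\le\min(m,n)^{-1/3}\qquad\text{for all }0<\theta<\mu<\infty. \tag{1.1}$$

### 1.2 Previous results

The main theorem of [S] states that $C_1N^{2/3}\le\operatorname{Var}H\le C_2N^{2/3}$ in the homogeneous case, when $(m,n)=N(\psi_1(\mu-\theta),\psi_1(\theta))+O(N^{2/3})$. Noack and Sosoe [NS] obtained nearly optimal bounds on higher central moments. Landon and Sosoe [LS] obtained optimal ones, together with upper tail bounds; related tail bounds were found independently by Emrah, Janjigian and Xie (see [LS]). The constants in these results are uniform only on compact sets of parameters. For the O'Connell–Yor polymer, the order of the variance under intermediate disorder is in [MSV].

For the point-to-point log-gamma polymer, Tracy–Widom limits were proved on the diagonal in [BCR] and [KQ], the latter including intermediate disorder. Barraquand, Corwin and Dimitrov [BCD] treat a fixed shape parameter, aspect ratios in a compact set, and finitely many perturbed rows and columns. They mention inhomogeneous parameter profiles as a further problem. Zhang [Z] proves convergence of the homogeneous model to the directed landscape.

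Baik–Rains limits are known for the stationary KPZ equation [BCFV] and the stationary O'Connell–Yor polymer [IS]. The stationary half-space log-gamma polymer is treated in [ZZ].

### 1.3 New results

**Theorem 1.** There are absolute constants $0<c<C<\infty$ such that every system satisfies
$$c\big(|D|+S^{1/2}+S^{2/3}\big)\le\operatorname{Var}H\le C\big(|D|+S^{1/2}+S^{2/3}\big).$$

Let $h=\log\mathcal Z$ be the stationary solution of the KPZ equation. That is, $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\dot W$, and $h(0,\cdot)$ is a two-sided standard Brownian motion independent of the white noise $\dot W$. Let $\mathcal W_2$ be the quadratic Wasserstein distance between laws.

**Theorem 2.** For every $\delta>0$ there is $\varepsilon_0>0$ such that every system with $\varepsilon\le\varepsilon_0$ satisfies
$$\mathcal W_2\big(\overline H,\overline{h(S,D)}\big)\le\delta\sqrt{\operatorname{Var}H}.$$
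In particular, by (1.1), Seppäläinen's model satisfies
$$\lim_{\min(m,n)\to\infty}\ \sup_{0<\theta<\mu<\infty}\left|\frac{\operatorname{Var}\log Z_{m,n}}{\operatorname{Var}h(S,D)}-1\right|=0 .$$

Let $\mathrm{BR}_\tau$ be the centred Baik–Rains law, normalised as in [BCFV]. Let $g(\tau)$ be its variance, so that $g(0)\approx1.15$. Let $\mathcal N$ be a standard normal variable.

**Theorem 3.** Consider any sequence of systems with $\varepsilon\to0$.

1. If $|D|/w\to\infty$, then $\operatorname{Var}H\sim|D|$ and $H$ is asymptotically normal.
2. If $S\to0$ and $D/\sqrt S\to d$, then $\operatorname{Var}H\sim\sqrt S\,\mathbb E|\mathcal N+d|$ and $H$ is asymptotically normal.
3. If $(S,D)\to(t,x)\in(0,\infty)\times\mathbb R$, then $\overline H\to\overline{h(t,x)}$ in law and with all moments.
4. If $S\to\infty$ and $D/(S/2)^{2/3}\to2\tau$, then $\overline H/(S/2)^{1/3}\to\mathrm{BR}_\tau$ in law and with all moments.

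Every sequence has a subsequence in one of these four regimes. Here are three homogeneous examples.

- **The setting of [S].** Fix $\theta,\mu$ and let $(m,n)=N(\psi_1(\mu-\theta),\psi_1(\theta))+(\alpha,\beta)N^{2/3}+o(N^{2/3})$. Define $\varsigma$ by $2\varsigma^3=\psi_1(\mu-\theta)|\psi_2(\theta)|+\psi_1(\theta)|\psi_2(\mu-\theta)|$. Then
$$N^{-2/3}\operatorname{Var}H\to\varsigma^2\,g\Big(\frac{\alpha\psi_1(\theta)-\beta\psi_1(\mu-\theta)}{2\varsigma^2}\Big).$$
- **Growing temperature.** Let $m=n=N$ and $\theta=\mu/2=N^{2\alpha}$. Then $\operatorname{Var}H\sim g(0)N^{2(1-4\alpha)/3}$ for $0<\alpha<\frac14$, and $\operatorname{Var}H\sim2\pi^{-1/2}N^{(1-4\alpha)/2}$ for $\alpha>\frac14$.
- **Thin rectangles.** Fix $\mu$, let $1\ll m\ll n$ at arbitrary rates, and choose $\theta$ so that $D=0$. Then $\operatorname{Var}H\sim g(0)\psi_1(\mu)\,n\,m^{-1/3}$.

The first example should also be accessible by combining [BCD] or [Z] with [LS]. The new content of Theorems 1–3 is that they need no homogeneity and no restriction on temperature or aspect ratio. We do not obtain a rate in Theorem 2.

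The proof of Theorem 1 is probabilistic. Parts 3 and 4 of Theorem 3 rest on a representation of the point-to-point partition function by Wishart eigenvalues (Proposition 6).

## 2. Identities and monotonicity

Exchanging the lists $a$ and $b$ (*transposition*) preserves $S$, $r$ and the law of $H$, and changes the sign of $D$.

We use the Burke property and reversibility [S, Theorem 3.3 and Proposition 3.4]. Their proofs apply [S, Lemma 3.2] one cell at a time. They therefore hold with $(\theta,\mu-\theta)$ replaced by $(a_i,b_j)$ in cell $(i,j)$, and give the following.

- **(B1)** The ratios $Z_{i,n}/Z_{i-1,n}$ and $Z_{m,j}/Z_{m,j-1}$ are independent inverse-gamma variables with shapes $a_i$ and $b_j$.
- **(B2)** $Z^*_{i,j}=Z_{m,n}/Z_{m-i,n-j}$ is the partition function of a system in which both parameter lists are reversed.

Write $H=H_{\rm S}+H_{\rm E}=H_{\rm W}+H_{\rm N}$ for the increments of $\log Z_{i,j}$ along the four sides of the rectangle. The reversed system has $H^*=H$ and $H^*_{\rm S}=H_{\rm N}$. Since $H_{\rm S},H_{\rm W}$ are independent, and so are $H_{\rm N},H_{\rm E}$, we have $\operatorname{Cov}(H,H_{\rm N})=\operatorname{Cov}(H_{\rm S},H_{\rm N})=\operatorname{Cov}(H_{\rm S},H)$. Hence
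$$V:=\operatorname{Var}H=\operatorname{Cov}(H,H_{\rm S})+\operatorname{Cov}(H,H_{\rm W}).\tag{2.1}$$

### Changing the boundary

Let $Z(u,v)=e^{H(u,v)}$ have boundary shapes $a_i-u$ and $b_j+v$, and the same bulk weights. We couple these models by giving each boundary site an independent gamma subordinator $\gamma$ and using the weight $1/\gamma(c)$ for shape $c$. Then $H(u,v)$ increases in $u$ and decreases in $v$. The model $H(z,z)$ is again a system. Set
$$G(z)=\sum_i\log\Gamma(a_i-z)-\sum_j\log\Gamma(b_j+z).$$
Then $\mathbb EH(z,z)=G'(z)$, and the values of $D$ and $S$ for this system are $G''(z)$ and $G'''(z)$. The series for $\psi_2$ gives
$$S/4\le G'''(z)\le8S\qquad(|z|\le r/2).\tag{2.2}$$
We also use the identity of Rains and of Emrah, Janjigian and Seppäläinen [EJS, LS]:
$$\mathbb E\,e^{(v-u)H(u,v)}=e^{G(v)-G(u)}\qquad(|u|,|v|<r).\tag{2.3}$$
To prove it, note that tilting by $e^{(v-u)H_{\rm S}}$ changes the horizontal shapes to $a_i-v$. Then (B1) evaluates the expectation of $e^{(v-u)H_{\rm E}}$.

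### Integration by parts

Let $\nu_c(dx)=e^{-cx}(1-e^{-x})^{-1}dx$ on $(0,\infty)$. The variable $X=-\log\gamma(c)$ is infinitely divisible, with Lévy measure $x^{-1}\nu_c(dx)$ and no Gaussian part. The standard covariance identity for such laws gives
$$\mathbb E[\overline Xf(X)]=\mathbb E\int\big(f(X+x)-f(X)\big)\,\nu_c(dx)\tag{2.4}$$
for $f\in C^1$ with $f'$ of polynomial growth.

Let $\langle\cdot\rangle$ denote the quenched average over paths. For a boundary site $s$, let $c_s$ be its shape and $\pi_s$ the quenched probability that the path visits it. Multiplying its weight by $e^x$ increases $H$ by
$$J_s(x)=\log\big(1+(e^x-1)\pi_s\big).$$
Let $\Theta_{\rm h}$ and $\Theta_{\rm v}$ be the sums of $\int J_s\,d\nu_{c_s}$ over the horizontal and the vertical boundary respectively.

Apply (2.4) to the summands of $H_{\rm W}$ and, in the reversed system, to those of $H_{\rm N}=H^*_{\rm S}$. This gives
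$$\mathbb E[\overline Hf(H)]=\mathbb E\sum_s\int\big(f(H+J_s(x))-f(H)\big)\,\nu_{c_s}(dx).\tag{2.5}$$
Here $s$ runs over the vertical boundary of the original system and the horizontal boundary of the reversed one. Accordingly, put $\Theta=\Theta_{\rm v}+\Theta^*_{\rm h}$. (Integration by parts in the boundary weights is also the starting point of [NS].)

Differentiating the gamma densities and using (2.4), we get
$$A(u,v):=\partial_u\mathbb EH(u,v)=\operatorname{Cov}(H,H_{\rm S})=\mathbb E\Theta_{\rm h},$$
$$B(u,v):=-\partial_v\mathbb EH(u,v)=\operatorname{Cov}(H,H_{\rm W})=\mathbb E\Theta_{\rm v},$$
where the right sides are computed in the $(u,v)$ model. By (2.1),
$$V(z):=\operatorname{Var}H(z,z)=A(z,z)+B(z,z),\qquad G''(z)=A(z,z)-B(z,z).\tag{2.6}$$

The events of visiting two sites on the same axis are nested, and those for sites on different axes are disjoint. So raising a boundary weight raises every $\pi_s$ on its own axis and lowers every $\pi_s$ on the other. Also, $\nu_c$ decreases in $c$. Therefore **$A$ is nondecreasing and $B$ is nonincreasing in both arguments**. With (2.2) and (2.6), this gives
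$$V\ge|D|,\qquad V(\lambda)\le V+8S\lambda\quad(0\le\lambda\le r/2).\tag{2.7}$$

**Lemma 4.** Let $0<\lambda\le r/2$, put $\Delta_\lambda=H(\lambda,0)-H$, and let $\mathcal F$ be generated by the original weights. Then
$$\lambda\Theta_{\rm h}\le\mathbb E[\Delta_\lambda\mid\mathcal F],\tag{2.8}$$
$$0\le\Delta_\lambda\le1+\lambda|D|+4S\lambda^2+|\overline H|+|\overline{H(\lambda,\lambda)}|.\tag{2.9}$$

*Proof.* The log-weight at $(i,0)$ increases by $X_i=\log(\gamma(a_i)/\gamma(a_i-\lambda))$. These variables are independent of one another and of $\mathcal F$, and $e^{-X_i}\sim\mathrm{Beta}(a_i-\lambda,\lambda)$. Thus $X_i$ can be realised as the sum of the points of a Poisson process with intensity
$$x^{-1}(e^{\lambda x}-1)\,\nu_{a_i}(dx)\ \ge\ \lambda\,\nu_{a_i}(dx).$$
Add these jumps one at a time. The horizontal visiting probabilities only increase, so a jump $x$ at site $s$ adds at least the original $J_s(x)$ to the free energy. Taking conditional expectations proves (2.8).

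Splitting paths according to their first step gives $Z(\lambda,0)\le Z(\lambda,\lambda)+Z$. Hence $\Delta_\lambda\le\log2+|H(\lambda,\lambda)-H|$, and (2.2) gives (2.9). ∎

Finally, define the weighted exit point $T$ of a path as follows. If the path leaves the axes at $(k,0)$, then $T=\sum_{i\le k}\psi_1(a_i)$. If it leaves at $(0,k)$, then $T=-\sum_{j\le k}\psi_1(b_j)$.

## 3. Proof of Theorem 1

Recall that $1/\kappa\le r$. Each of $\kappa$, $\kappa^2$ and $S/\kappa$ is at most $w$.

**Upper bound.** Take $\lambda=1/(2\kappa)$ in Lemma 4 and use (2.7). This gives
$$\|\Theta_{\rm h}\|_2\le2\kappa+|D|+2S/\kappa+4\kappa\sqrt{V+4S/\kappa}\le C\big(|D|+w+\sqrt{wV}\big).$$
The same bound holds for $\Theta_{\rm v}$ by transposition. Since $V=\mathbb E\Theta_{\rm h}+\mathbb E\Theta_{\rm v}$, we conclude that
$$V+\|\Theta_{\rm h}\|_2+\|\Theta_{\rm v}\|_2\le C(|D|+w).\tag{3.1}$$

**Lemma 5.** Suppose $S\ge1/K$ and $|D|\le Kw$. Then $\mathbb Ee^{\overline H/(2\kappa)}\le C_K$, and $\|\overline H\|_p\le C_{K,p}S^{1/3}$ for every $p<\infty$.

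*Proof.* Here $\kappa$ and $\sqrt w$ are comparable to $S^{1/3}$, with constants depending on $K$. Let $\lambda=1/(2\kappa)$. Splitting on the first step gives $Z\le Z(0,\lambda)+Z(-\lambda,0)$. By (2.2) and (2.3),
$$\mathbb Ee^{\lambda\overline H}\le2^{\lambda+1}\exp\big(|D|\lambda^2/2+2S\lambda^3\big)\le C_K .$$
This controls all moments of $\overline H_+$.

For the negative part, apply (2.5) to the concave function $f(x)=-(x-\mathbb EH)_-^{2p-1}$, with $p\ge2$. We get $\mathbb E\overline H_-^{2p}\le(2p-1)\mathbb E[\Theta\overline H_-^{2p-2}]$. By Hölder's inequality,
$$\|\overline H_-\|_{2p}^2\le(2p-1)\|\Theta\|_p .$$
Suppose the claim holds for the exponent $p$ and all $K$. The system $H(\lambda,\lambda)$ satisfies the hypotheses with a larger $K$. So Lemma 4, applied to the transposed and reversed systems, gives $\|\Theta\|_p\le C_{K,p}S^{2/3}$. The claim follows for $2p$. The case $p=2$ is (3.1). ∎

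**Lower bound.** By (2.7) and transposition, we may assume $0\le D\le w$.

*Case $S\ge1/16$.* Let $\lambda=1/(4\kappa)$ and $X=\lambda\overline H$. Since $H\ge H(0,\lambda)$, (2.2) and (2.3) give
$$\mathbb Ee^X\ge e^{G(\lambda)-G(0)-\lambda G'(0)}\ge e^{S\lambda^3/24}\ge1+\tfrac1{1536}.$$
On the other hand, Lemma 5 gives $\mathbb Ee^X-1\le\mathbb E[|X|e^X]\le C\lambda\sqrt V$. Hence $V\ge c\kappa^2\ge c'w$.

*Case $S<1/16$.* Now $\kappa=\sqrt S$, $w\le2\kappa$ and $r\ge4$. Let $\lambda=1/(8\kappa)$ and $X=2\lambda T_+$. The increments $X_i$ from the proof of Lemma 4 satisfy
$$\mathbb Ee^{X_i}=\frac{a_i-1}{a_i-1-\lambda}\le e^{2\lambda/a_i}\le e^{2\lambda\psi_1(a_i)}.$$
Using Jensen's inequality and $H(\lambda,0)\ge H(\lambda,\lambda)$, we get
$$\mathbb E\log\langle e^X\rangle\ge\mathbb E\Delta_\lambda\ge G'(\lambda)-G'(0)\ge S\lambda^2/8=\tfrac1{512}.\tag{3.2}$$

The free energy is convex in the log-weights, and $\psi(a)-\psi(a-4\lambda)\ge4\lambda\psi_1(a)$. Therefore
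$$0\le R:=\log\langle e^{2X}\rangle\le\mathbb E[\Delta_{4\lambda}\mid\mathcal F].$$
By (2.7), (2.9) and (3.1), $\mathbb ER^2\le C$.

For $M>0$ we have $e^X-1\le e^{2M}X+e^{2X-2M}$. Use this on $\{R\le M\}$, and use $\log\langle e^X\rangle\le R$ on the complement. Then (3.2) gives
$$\tfrac1{512}\le e^{2M}\,\mathbb E\langle X\rangle+e^{-M}+C/M .$$
Choosing $M$ to be a large absolute constant yields $\mathbb E\langle T_+\rangle\ge c\kappa$. Finally, $J_s(x)\ge\pi_sx$ and $\int x\,\nu_c(dx)=\psi_1(c)$, so $\Theta_{\rm h}\ge\langle T_+\rangle$. Thus $V\ge c\kappa\ge cw/2$. ∎

## 4. The Gaussian regimes

**Proof of Theorem 3, part 1.** Assume $D>0$. Let $m'$ be the largest index for which
$$D':=\sum_{i\le m'}\psi_1(a_i)-\sum_j\psi_1(b_j)\le0.$$
Then $|D'|\le\psi_1(r)\le r^{-1}+r^{-2}\le w$. By Theorem 1, $\operatorname{Var}\log Z_{m',n}\le Cw=o(D)$.

By (B1), $H-\log Z_{m',n}$ is a sum of independent variables, with total variance $D-D'\sim D$. Since $|\psi_2(a+\mathrm iy)|\le|\psi_2(a)|$, the logarithm of its centred characteristic function at $y/\sqrt D$ equals
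$$-\frac{y^2(D-D')}{2D}+O\big(|y|^3SD^{-3/2}\big)\longrightarrow-\frac{y^2}2 .$$
This proves both assertions. ∎

**Proof of Theorem 3, part 2.** Here $\kappa=\sqrt S\to0$ and $r\kappa\to\infty$.

*Step 1: a quenched central limit theorem for $T$.* Fix a real $y\ne0$ and put $z=y/\kappa=o(r)$. The mean of $H(z,z)-H$ tends to $dy+y^2/2$, and its variance tends to $0$ by Theorem 1. Let $U$ be the change in the log-weight of a path between the two systems. Then
$$\langle e^U\rangle=Z(z,z)/Z\to e^{dy+y^2/2}\quad\text{in probability}.\tag{4.1}$$

The changes at different boundary sites are independent. Uniformly in $s$, the change at $s$ has mean $\pm z\psi_1(c_s)(1+o(1))$, with the plus sign on the horizontal axis. Its variance is
$$|\psi_1(c_s\mp z)-\psi_1(c_s)|\le C|z|\psi_1(c_s)/r.$$
On each axis, apply Kolmogorov's inequality to the partial sums with $|zT|\le2^l$. The probability that one of them deviates from its mean by more than $\delta2^l$ is at most $C/(r\delta^22^l)$. Summing over $l\ge0$ and using $r\to\infty$ gives
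$$\max_{\rm paths}\frac{|U-zT|}{1+|zT|}\to0\quad\text{in probability}.\tag{4.2}$$

When this maximum is at most $\frac12$, we have $\langle e^{(zT)_+/2}\rangle\le1+2\langle e^U\rangle$. Since $y$ is arbitrary, $\langle e^{K|T|/\kappa}\rangle$ is tight for every $K$. Now (4.1) and (4.2) imply $\langle e^{yT/\kappa}\rangle\to e^{dy+y^2/2}$ in probability for every $y$. The continuity theorem, applied along almost surely convergent subsequences, gives
$$\langle T_\pm\rangle/\kappa\to\mathbb E(\mathcal N+d)_\pm\quad\text{in probability}.$$

*Step 2: the variance.* From $\pi_sx\le J_s(x)\le\pi_s(e^x-1)$ we get
$$\pi_s\psi_1(c_s)\le\int J_s\,d\nu_{c_s}\le\frac{\pi_s}{c_s-1},\qquad\int J_s^2\,d\nu_{c_s}\le\frac{\pi_s}{(c_s-1)(c_s-2)}.\tag{4.3}$$
Thus $\Theta_{\rm h}=(1+O(1/r))\langle T_+\rangle$ and $\Theta_{\rm v}=(1+O(1/r))\langle T_-\rangle$. Step 1 also applies to the reversed system, and (3.1) provides uniform integrability. Hence $\Theta/\kappa\to\mathbb E|\mathcal N+d|$ in $L^1$. Since $V=\mathbb E\Theta$ by (2.5), this proves the variance asymptotics.

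*Step 3: normality.* Let $X=\overline H/\sqrt\kappa$. By (2.5), Taylor's formula and (4.3),
$$\mathbb E[Xe^{\mathrm iyX}]=\mathrm iy\,\mathbb E\big[(\Theta/\kappa)e^{\mathrm iyX}\big]+O\big(y^2/(r\sqrt\kappa)\big).$$
The error tends to $0$, and $X$ is bounded in $L^2$. So the characteristic function $\phi$ of any subsequential limit solves $\phi'(y)=-y\,\mathbb E|\mathcal N+d|\,\phi(y)$. The limit is therefore normal with the stated variance. ∎

## 5. A Wishart representation

Let $m,n\ge1$. Let $\widehat Z$ be the partition function of the paths from $(1,1)$ to $(m,n)$, with both endpoint weights included. Call the parameters *generic* if no two $a_i$, and no two $b_j$, differ by an integer.

For large $L$, choose integers $K_i=nL+O(1)$ and $L_j=mL+O(1)$ with $\sum K_i=\sum L_j$. Put
$$P=\{a_i+k:1\le i\le m,\ 0\le k<K_i\},\qquad Q=\{b_j+l:1\le j\le n,\ 0\le l<L_j\}.$$
Let $\mathsf X$ be the square $P\times Q$ matrix of independent centred circular complex Gaussians with $\mathbb E|\mathsf X_{pq}|^2=1/(p+q)$. Let $\ell_1\ge\ell_2\ge\cdots$ be the eigenvalues of $\mathsf X\mathsf X^*$. This is the generalised Wishart ensemble of Borodin and Péché [BP]. Let $\mathcal E_0,\mathcal E_1,\dots$ be mean-one exponentials, independent of one another and of everything else.

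**Proposition 6.** Let $c_L=m\log(nL)+n\log(mL)$. For generic parameters,
$$\sum_{i\ge1}\mathcal E_i\,e^{\ell_i-c_L}\ \Longrightarrow\ \widehat Z\qquad(L\to\infty).$$

This is suggested by the KPZ–Airy identity of Borodin and Gorin [BG] and by the $q$-Whittaker–Schur identities of [IMS]. Cafasso and Claeys [CC] express the Laplace transform of $\widehat Z$ through a biorthogonal measure that need not be positive. We need positivity and eigenvalue interlacing, and Proposition 6 supplies both.

*Proof.* *Step 1: determinantal structure.* The singular value decomposition and two Harish-Chandra–Itzykson–Zuber integrals show, as in [BP], that the eigenvalue density is proportional to $\det[e^{-p\ell_i}]\det[e^{-q\ell_i}]$. Set
$$\Omega_L(z)=\frac{\prod_{q\in Q}(1+z/q)}{\prod_{p\in P}(1-z/p)}.$$
By partial fractions, for each $q\in Q$ there is a linear combination $\varphi_q$ of the functions $e^{-px}$ such that
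$$\int_0^\infty\varphi_q(x)e^{zx}\,dx=\frac{\Omega_L(z)}{(z+q)\Omega_L'(-q)}\qquad(\operatorname{Re}z<\min P).\tag{5.1}$$
In particular $\int_0^\infty\varphi_q(x)e^{-q'x}dx=\mathbf 1_{q=q'}$. So the eigenvalues form a determinantal process with kernel $\sum_q\varphi_q(x)e^{-qy}$.

Fix $u>0$ and put $u_L=ue^{-c_L}$. Andréief's identity gives
$$\mathbb E\exp\Big(-u_L\sum_i\mathcal E_ie^{\ell_i}\Big)=\mathbb E\prod_i\frac1{1+u_Le^{\ell_i}}=\det_{q,q'\in Q}\left[\int_0^\infty\frac{e^{-qx}\varphi_{q'}(x)}{1+u_Le^x}\,dx\right].\tag{5.2}$$

*Step 2: reduction to an $n\times n$ determinant.* By transposition, assume $m\ge n$. To each row $q=b_j+l$ with $l\ge1$, add $u_L$ times the original row $q-1$. The denominator cancels, and the row becomes the corresponding row of the identity matrix. So (5.2) equals its minor indexed by $b_1,\dots,b_n$.

Now use (5.1) and the formula $(1+y)^{-1}=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=-1/2}\frac{-\pi y^s}{\sin\pi s}\,ds$. The $(j,k)$ entry of the minor is
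$$\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=-b_j-1/2}\frac{-\pi\,u_L^{z+b_j}}{\sin\pi(z+b_j)}\,\frac{\Omega_L(z)}{(z+b_k)\Omega_L'(-b_k)}\,dz.\tag{5.3}$$
Replacing $u_L$ by $u$ and $\Omega_L$ by $\widetilde\Omega_L(z)=e^{-c_Lz}\Omega_L(z)$ only conjugates the minor by a diagonal matrix.

*Step 3: the limit.* We have
$$\Sigma_L:=\sum_{p\in P}\frac1p+\sum_{q\in Q}\frac1q=c_L+G'(0)+o(1).\tag{5.4}$$
By Weierstrass's product, $\widetilde\Omega_L\to\Omega/\Omega(0)$ locally uniformly on $\operatorname{Re}z<\min a_i$, where
$$\Omega(z)=\prod_i\Gamma(a_i-z)\Big/\prod_j\Gamma(b_j+z).$$

To dominate the integrand, fix $x<0$ and list $P$ and $Q$ in increasing order. Uniformly in $L$, $p_s=s/m+O(1)$ and $q_s=s/n+O(1)$. Since $m\ge n$, there is a constant $s_0$ with $q_{s+s_0}+x\ge p_s-x$ for all admissible $s$. For $z=x+\mathrm iy$, the modulus of $(1+z/q_{s+s_0})/(1-z/p_s)$ is therefore largest at $y=0$. The same holds for each unpaired factor $(1-z/p)^{-1}$. Only $s_0$ numerator factors remain, so
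$$|\widetilde\Omega_L(x+\mathrm iy)|\le C(1+|y|)^{s_0}$$
with $C$ independent of $L$. The sine provides exponential decay. Hence the limit of (5.2) is the determinant of (5.3) with $u,\Omega$ in place of $u_L,\Omega_L$.

*Step 4: identification.* The limiting integrand has no poles in $\operatorname{Re}z<-b_j$, because the zeros of $\Omega$ cancel them. By Stirling's formula, we may move all contours to $\operatorname{Re}z=-c$, where $c>\max b_j$. Following [BCR], apply Andréief's identity and the Cauchy determinants
$$\det\frac1{z_j+b_k}=\frac{\prod_{j<k}(z_j-z_k)(b_j-b_k)}{\prod_{j,k}(z_j+b_k)},\qquad\det\frac1{\sin\pi(z_j+b_k)}=\frac{\prod_{j<k}\sin\pi(z_j-z_k)\sin\pi(b_j-b_k)}{\prod_{j,k}\sin\pi(z_j+b_k)}.$$
Use also $\Gamma(x)\Gamma(-x)=-\pi/(x\sin\pi x)$ and $\Omega'(-b_k)=\prod_i\Gamma(a_i+b_k)/\prod_{j\ne k}\Gamma(b_j-b_k)$. The determinant becomes
$$\frac1{n!(2\pi\mathrm i)^n}\int_{(-c+\mathrm i\mathbb R)^n}\frac{\prod_{j,k}\Gamma(-z_j-b_k)}{\prod_{j\ne k}\Gamma(z_j-z_k)}\prod_{j=1}^n\left(u^{z_j+b_j}\prod_{i=1}^m\frac{\Gamma(a_i-z_j)}{\Gamma(a_i+b_j)}\right)dz .$$
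For $m\ge n$, this integral equals $\mathbb Ee^{-u\widehat Z}$ by [COSZ, Theorem 3.8(ii)]. It is the formula as restated in [BCR, §1], with the integration variables shifted by $c$. ∎

## 6. The non-Gaussian regimes

**Proposition 7.** Suppose $\varepsilon\to0$, $S\to t\in(0,\infty]$ and $D/S^{2/3}\to d\in\mathbb R$. Then $\overline H/S^{1/3}$ converges, in law and with all moments, to a law that depends only on $(t,d)$.

*Proof.* By Lemma 5, it suffices to prove convergence in law. Put $\sigma=S^{1/3}$. Then $\sigma$ is bounded below and $r\sigma\to\infty$. Constants in this proof may depend on the sequence.

*Step 1: reduction to a point-to-point model.* Fix $\delta\in(0,1)$ and put $\eta=\delta/\sigma$. We have $H\ge H(-\eta,\eta)$. Monotonicity of $A$ and $B$, together with (2.7) and Theorem 1, gives
$$\mathbb E[H-H(-\eta,\eta)]=\int_0^\eta B(0,v)\,dv+\int_{-\eta}^0A(u,\eta)\,du\le\eta\big(V+V(\eta)\big)\le C\delta\sigma,\tag{6.1}$$
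with $C$ independent of $\delta$. So $X_\delta=(H(-\eta,\eta)-\mathbb EH)/\sigma$ is tight and lies within $C\delta$ of $\overline H/\sigma$ in $L^1$. It suffices to show that $X_\delta$ has a limit law depending only on $(t,d,\delta)$.

Give the origin an independent weight $Y_0$ with $Y_0^{-1}\sim\mathrm{Ga}(2\eta)$. This is the corner-weight device used in [BCFV] and in earlier work on stationary models. Then $\widehat Z=Y_0Z(-\eta,\eta)$ is a point-to-point partition function with the extra parameters $a_0=b_0=\eta$. By continuity, we may perturb the other parameters slightly, keeping $\sigma$ and $\eta$ fixed, so that the enlarged lists are generic.

Apply Proposition 6 to these lists. Set $\xi_i=(\ell_i-\Sigma_L)/\sigma$ and $\mathfrak m=\mathbb EH-2\psi(\eta)$. By (5.4),
$$\sum_i\mathcal E_ie^{\sigma\xi_i}\Longrightarrow e^{-\mathfrak m}\widehat Z\qquad(L\to\infty).\tag{6.2}$$

Next, fix an integer $J\ge1$ and delete from $\mathsf X$ the rows and the columns indexed by $\eta,\eta+1,\dots,\eta+J-1$. Call the resulting eigenvalues $\ell_i'$. The smaller matrix is the one in Proposition 6 for $a_0=b_0=\eta+J$, with the same $c_L$. Hence, as $L\to\infty$,
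$$\sum_i\mathcal E_ie^{\ell'_i-\Sigma_L}\Longrightarrow e^{-\mathfrak m}\,Y_J\,Z(-\eta-J,\eta+J)\le Y_J\,e^{\overline H+2\psi(\eta)},\tag{6.3}$$
where $Y_J^{-1}\sim\mathrm{Ga}(2\eta+2J)$.

For the $k$th system of the sequence, we now choose $L$ so large that:

- the distribution functions in (6.2), and in (6.3) for $J=\lceil e^{\sigma M/2}\rceil$ with $M=1,\dots,k$, are uniformly within $1/k$ of their limits;
- $\Sigma_L/\sigma\ge k$;
- extending the progressions in $P$ and $Q$ to infinity changes the sums of $\rho^{-2}$ and $\rho^{-3}$ over $\rho\in\sigma P$ and $\rho\in\sigma Q$ by at most $1/k$.

*Step 2: the low eigenvalues are negligible.* Let $R_M=\sum_{\xi_i<-M}\mathcal E_ie^{\sigma\xi_i}$ and $J=\lceil e^{\sigma M/2}\rceil$. Interlacing of singular values gives $\ell_{i+2J}\le\ell'_i$. Therefore
$$R_M\le e^{-\sigma M}\sum_{i=1}^{2J}\mathcal E_i+\sum_{i\ge1}\mathcal E_{i+2J}\,e^{\ell'_i-\Sigma_L}.$$
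The first term has mean at most $4e^{-\sigma M/2}$. For the second, use (6.3) together with the bounds
$$\mathbb EY_J\le1/J,\qquad\psi(\eta)\le\log\eta\le C,\qquad\mathbb P(\overline H>\sigma M/4)\le C/M^2.$$
Markov's inequality then gives, for fixed $M$,
$$\mathbb P\big(R_M>e^{-\sigma M/8}\big)\le CM^{-2}+Ce^{-\sigma M/8}+o(1).\tag{6.4}$$

*Step 3: convergence of the kernel.* Let $\mathcal C_+$ be the boundary of $\{\operatorname{Re}z\ge\delta/2,\ |\operatorname{Im}z|\le\operatorname{Re}z\}$, and let $\mathcal C_-=-\mathcal C_+$. Orient both upwards. Inverting (5.1) and summing over $q$ by residues shows that the points $\xi_i$ have the kernel
$$K(x,y)=\frac1{(2\pi\mathrm i)^2}\int_{\mathcal C_+}dz\int_{\mathcal C_-}d\zeta\ \frac{e^{F(z)-F(\zeta)-zx+\zeta y}}{z-\zeta}\qquad(x,y>-\Sigma_L/\sigma),$$
where
$$F(z)=\sum_{\rho\in\sigma P}\Big[-\log\Big(1-\frac z\rho\Big)-\frac z\rho\Big]+\sum_{\rho\in\sigma Q}\Big[\log\Big(1+\frac z\rho\Big)-\frac z\rho\Big].$$

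Call $\rho$ a *bulk* point if it comes from one of the original $a_i$ or $b_j$. Bulk points satisfy $\rho\ge r\sigma\to\infty$. By the series for $\psi_1$ and $\psi_2$, the sums over bulk points satisfy
$$\sum_{\sigma P}\rho^{-2}-\sum_{\sigma Q}\rho^{-2}\to d,\qquad\sum\rho^{-3}\to\tfrac12,\qquad\sum\rho^{-4}\to0 .$$
So the bulk points contribute $dz^2/2+z^3/6+o(1)$ to $F$, locally uniformly.

The remaining points are $\delta,\delta+\sigma,\delta+2\sigma,\dots$, in both sets. Their contribution converges, locally uniformly on $\mathcal C_\pm$, to a function of $z$ depending only on $(t,\delta)$. If $t=\infty$, only the point $\delta$ survives.

For the decay along the contours, direct differentiation at $z=se^{\pm\mathrm i\pi/4}$ gives
$$\frac{d}{ds}\operatorname{Re}F(z)=-\frac{s^2}{\sqrt2}\left(\sum_{\rho\in\sigma P}\frac1{\rho|\rho-z|^2}+\sum_{\rho\in\sigma Q}\frac1{\rho|\rho+z|^2}\right)\le-c\min(s,r\sigma)^2 .$$
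For the inequality, keep only the bulk points and use $s\rho/(s+\rho)\ge\frac12\min(s,r\sigma)$. The same bound holds for $-F(-z)$, by exchanging $P$ and $Q$.

Thus, for each fixed $M$ and all sufficiently late systems, $|e^{F(z)}|$ on $\mathcal C_+$ and $|e^{-F(z)}|$ on $\mathcal C_-$ are at most $C_{M,\delta}e^{-(M+1)|z|}$. By dominated convergence, $K$ converges pointwise to a kernel depending only on $(t,d,\delta)$. Moreover,
$$|K(x,y)|\le C_{M,\delta}\,e^{-\delta(x+y)/2}\qquad(x,y\ge-M).\tag{6.5}$$

*Step 4: conclusion.* For real $s$,
$$\mathbb E\exp\Big(-\sum_{\xi_i\ge-M}\mathcal E_ie^{\sigma(\xi_i-s)}\Big)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{[-M,\infty)^l}\det[K(x_i,x_j)]\prod_{i=1}^l\frac{dx_i}{1+e^{-\sigma(x_i-s)}} .$$
By (6.5) and Hadamard's inequality, this converges to a limit depending only on $(t,d,\delta,s,M)$. By (6.4), removing the restriction $\xi_i\ge-M$ changes the left side by an amount whose limsup tends to $0$ as $M\to\infty$.

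In view of (6.2), the quantity
$$\mathbb E\exp\big(-e^{-\sigma s-\mathfrak m}\widehat Z\big)=\mathbb P(X_\delta+N_\delta<s),\qquad N_\delta:=\frac{\log Y_0+2\psi(\eta)-\log\mathcal E_0}\sigma,$$
therefore has a limit depending only on $(t,d,\delta,s)$.

The variable $N_\delta$ is independent of $X_\delta$. Its characteristic function is
$$e^{2\mathrm iy\psi(\eta)/\sigma}\,\Gamma(1-\mathrm iy/\sigma)\,\frac{\Gamma(2\eta-\mathrm iy/\sigma)}{\Gamma(2\eta)} .$$
This converges to a continuous function without real zeros that depends only on $(t,\delta)$. For $t=\infty$, the limit is $e^{-2\mathrm iy/\delta}\,2\delta/(2\delta-\mathrm iy)$. Since $X_\delta$ is tight, dividing characteristic functions shows that it has a limit law depending only on $(t,d,\delta)$. ∎

## 7. Identification of the limits

By Proposition 7, it is enough to identify each limit along one sequence of systems. For finite $t$ we use the intermediate disorder limit of Alberts, Khanin and Quastel [AKQ].

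We apply it through the general convergence theorem of [CSZ, §2]. That theorem concerns multilinear polynomials in independent, centred, unit-variance variables with uniformly integrable squares. It says that they converge in law to the corresponding Wiener chaos series, provided their rescaled kernels converge in $L^2$ and the squared norms of the kernels are uniformly summable.

**Lemma 8.** Let $a_i=b_j=\theta\to\infty$, with $(m+n)/\theta^2\to t\in(0,\infty)$ and $(m-n)/\theta\to x$. Then $(S,D,\varepsilon)\to(t,x,0)$, and $\overline H\to\overline{h(t,x)}$ in law and with all moments.

*Proof.* The first assertion follows from $\psi_1(\theta)\sim\theta^{-1}$ and $|\psi_2(\theta)|\sim\theta^{-2}$.

Let $N=m+n$, and let $\widetilde Z$ be the stationary model with corner $(-N,-N)$. By the Burke property, $\widetilde Z_{m,n}/\widetilde Z_{0,0}$ has the law of $Z$. Also, $\mathcal B_k=\log(\widetilde Z_{k,-k}/\widetilde Z_{0,0})$ is a two-sided symmetric random walk with step variance $2\psi_1(\theta)$, independent of the weights with $i+j>0$.

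For those weights put $\chi_{i,j}=Y_{i,j}/\mathbb EY_{1,1}-1$. These variables are centred, with variance $1/(2\theta-2)$ and fourth moment $O(\theta^{-2})$. Decomposing paths at the line $i+j=0$ gives
$$(2\,\mathbb EY_{1,1})^{-N}Z\overset d=\mathbf E\Big[e^{\mathcal B_k}\prod(1+\chi_{i,j})\Big].\tag{7.1}$$
Here $\mathbf E$ averages over a simple random walk run backwards from $(m,n)$ to its endpoint $(k,-k)$. The product is over its sites with $i+j>0$.

Use the time coordinate $(i+j)/\theta^2$ and the space coordinate $(i-j)/\theta$. Then the walk and $\mathcal B$ converge to standard Brownian motions. A lattice cell has width $2/\theta$ and area $2/\theta^3$, and $\operatorname{Var}((2/\theta)\chi)\sim2/\theta^3$. This is the normalisation of standard white noise.

Couple $\mathcal B$ with its limit so that the convergence is locally uniform, and condition on both. Multiply $e^{\mathcal B}$ by a continuous compactly supported cutoff, and expand the product in (7.1). The $l$th kernel is the $l$-point function of the walk, multiplied by a bounded factor that converges pointwise. The rescaled $l$-point functions converge in $L^2$ to the Brownian ones, with uniformly summable squared norms [AKQ]. By [CSZ], the expansion converges in law to the chaos series of the stochastic heat equation with the cut-off initial data.

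Since $\mathbb Ee^{\mathcal B_k}=(\theta/(\theta-1))^{|k|}$ and the walk has Gaussian tails, the cutoff can be removed with an error that is uniformly small in $L^1$. Thus (7.1) converges in law to $\mathcal Z(t,x)$, which is almost surely positive.

So $H$ minus a deterministic constant converges in law to $h(t,x)$. By Proposition 7, $\overline H$ converges with all moments. Its limit must then be $\overline{h(t,x)}$. ∎

Lemma 8 and Proposition 7 prove **part 3 of Theorem 3**.

Lemma 8 has the following consequence. Let $(t_k,x_k)$ be any sequence in $(0,\infty)\times\mathbb R$, and put $w_k=t_k^{1/2}+t_k^{2/3}$. Taking $\theta$ large enough for each $k$, we obtain homogeneous systems, marked with primes, such that
$$\varepsilon'_k\to0,\qquad\frac{S'_k}{t_k}\to1,\qquad\frac{D'_k-x_k}{w_k}\to0,\qquad\mathcal W_2\big(\overline{H'_k},\overline{h(t_k,x_k)}\big)=o(\sqrt{w_k}).\tag{7.2}$$

**Proof of Theorem 3, part 4.** The long-time limit theorem of [BCFV, §2] states that
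$$\frac{h\big(t,\,2\tau(t/2)^{2/3}\big)+t/24}{(t/2)^{1/3}}$$
converges in law, as $t\to\infty$, to the Baik–Rains distribution with parameter $\tau$.

Apply (7.2) with $t_k\to\infty$ and $x_k=2\tau(t_k/2)^{2/3}$. By Proposition 7, $\overline{H'_k}/(S'_k/2)^{1/3}$ converges to a centred law. By (7.2), this law is a translate of the Baik–Rains distribution, so it is $\mathrm{BR}_\tau$. By Proposition 7 again, every sequence in part 4 has the same limit, with all moments. ∎

**Proof of Theorem 2.** Suppose the theorem fails for some $\delta$ along a sequence of systems with $\varepsilon_k\to0$. Pass to a subsequence in one of the four regimes of Theorem 3. Apply (7.2) with $(t_k,x_k)=(S_k,D_k)$.

The primed systems lie in the same regime, with the same limiting parameters. By Theorem 3, the variables $\overline{H_k}$ and $\overline{H'_k}$, divided by $(|D_k|+w_k)^{1/2}$, converge to the same law together with their second moments. They therefore converge to it in $\mathcal W_2$. Combined with (7.2), this gives
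$$\mathcal W_2\big(\overline{H_k},\overline{h(S_k,D_k)}\big)=o\big((|D_k|+w_k)^{1/2}\big).$$
By Theorem 1, the right side is $o(\sqrt{\operatorname{Var}H_k})$, a contradiction.

The statement about variances follows because the standard deviations of two centred laws differ by at most their $\mathcal W_2$ distance. ∎
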